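\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title[A short proof of decay-growth]{A short proof of the decay-growth
estimate for the symmetric (log-)epiperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the decay-growth theorem of Edelen, Spolaor and
Velichkov, which turns an almost-monotonicity formula and a symmetric
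(log-)epiperimetric inequality into a Dini estimate, with rates, for the
rescalings of a function. The two hypotheses combine into one differential
inequality, valid for either sign of the energy. \L ojasiewicz's length
argument then bounds the speed of the rescalings by the derivative of a signed
power of the energy. No summation over scales is needed, and the constants are
explicit.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We are concerned with how far the rescalings $u_r(x)=r^{-m}u(rx)$ of a function
can move in $L^2(\del B_1)$ as $r$ runs through many scales. When $u$ solves a
variational problem, a monotonicity formula usually shows that the speed
$\|r\del_r u_r\|_{L^2(\del B_1)}$ is square integrable with respect to $dr/r$.
To prove uniqueness of a blow-up or blow-down, one wants the speed itself to be
integrable. Epiperimetric inequalities, introduced by Reifenberg \cite{Re} for
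minimal surfaces and by Weiss \cite{We} for the obstacle problem, are a
standard way to close this gap. Their logarithmic form is due to Colombo,
Spolaor and Velichkov \cite{CSV1}.

Edelen, Spolaor and Velichkov \cite{ESV} found a version of the method which
requires no sign on the energy, and so works in annuli and at infinity. In this
note we give a simpler proof of their main theorem \cite[Theorem 2.2]{ESV},
with both of its error terms and all of its conclusions.

Let us first ignore the error terms. Given an energy $\cE$ with values in
$[-1,1]$, put $E(r)=\cE(u_r)$ and $F(r)=\cE(z_r)$, where $z_r$ is the
$m$-homogeneous function which agrees with $u_r$ on $\del B_1$. Throughout,
$\|\cdot\|$ is the norm of $L^2(\del B_1)$. There are two hypotheses, in which
$c_E,\eps\in(0,1]$ and $\gamma\in[0,1)$:
\begin{enumerate}
\item \emph{Monotonicity}: $rE'\geq c_E(F-E)+c_E\|r\del_ru_r\|^2$.
\item \emph{Symmetric (log-)epiperimetric inequality}:
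$E\leq F-\eps|F|^{1+\gamma}$.
\end{enumerate}
The result, whose precise form is Theorem \ref{thm:main}, can be summarized as
follows.

\begin{theorem}[\cite{ESV}]
On an interval of radii where these hypotheses hold, $E$ is nondecreasing, and
the length of the curve $r\mapsto u_r\in L^2(\del B_1)$ is bounded in terms of
the values of $E$ at the two ends. Both $|E|$ and the length become small away
from the ends, at a power rate if $\gamma=0$ and at a logarithmic rate if
$\gamma>0$.
\end{theorem}

The proof in \cite{ESV} derives a differential inequality for the energy by
separating four cases, according to the signs and relative sizes of $E$ and
$F$, and absorbs the errors in a second computation. It then inserts the
resulting rates into the Cauchy--Schwarz bound
\begin{equation}\label{eqn:cs}
\int_s^r\|\del_tu_t\|\,dt\leq C\log(r/s)^{1/2}\,(E(r)-E(s))^{1/2}.
\end{equation}
Because of the logarithm, \eqref{eqn:cs} must be summed over a sequence of
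radii, which is exponential for $\gamma=0$ and doubly exponential for
$\gamma>0$, on each side of the sign change. Passing through \eqref{eqn:cs} is
the usual route for log-epiperimetric inequalities: see
\cite[Section 5]{CSV1}, \cite[Section 7]{CSV2}, the abstract one-sided
statement \cite[Proposition B.1]{SV}, and more recently
\cite[Appendix A]{CP} and \cite{DTZ}.

We remove both the four cases and the summation. First, a single nonnegative
quantity, equal to $F-E$ when there are no errors, controls both
$|F|^{1+\gamma}$ and the distance from $F$ to the energy. As
$y\mapsto|y|^{1+\gamma}$ is Lipschitz on bounded sets, it controls the same
power of the energy too, regardless of signs. Second, we keep the speed in the
resulting differential inequality, so that
\[
rE'\ \geq\ \delta|E|^{1+\gamma}+c_E\|r\del_ru_r\|^2
\ \geq\ 2\sqrt{c_E\delta}\;|E|^{\frac{1+\gamma}{2}}\,\|r\del_ru_r\|.
\]
Thus $\|\del_ru_r\|$ is at most a constant times the derivative of
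$\sgn(E)|E|^{(1-\gamma)/2}$, and one integration gives the length.

Differentiating a power of the energy in this way is \L ojasiewicz's argument
for the finite length of gradient trajectories \cite{Lo}, whose method was
brought to tangent cones by Simon \cite{Si} and extended to general moduli by
Kurdyka \cite{Ku}. The form nearest to ours is that of Haraux and Jendoubi
\cite{HJ} for damped second-order systems, where a perturbed energy dissipates
a sum of two squares; see also \cite{BBJ}. A discrete, telescoping form appears
for instance in \cite[Lemma 5.1]{Li}. We claim no novelty for this device, and
the corrected energy $G$ used below is taken from \cite{ESV}. Our contribution
is the direct reduction of the hypotheses of \cite{ESV} to a form where the
device applies.

In Section \ref{sec:decay} we state and prove the theorem, together with its
consequence for blow-ups and blow-downs. The verification of its hypotheses for
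particular variational problems is a separate matter, for which we refer to
\cite[Sections 3--5]{ESV}. In Section \ref{sec:moduli}, which is not needed for
the theorem, we replace $|F|^{1+\gamma}$ by a general modulus and show that the
resulting estimate is sharp.

\section{The abstract decay-growth theorem}\label{sec:decay}

Let $m>2-n$, let $0\leq r_1<r_3\leq\infty$, and let $u\in H^1_{loc}(B_{r_3})$,
where $B_{r_3}\subset\R^n$. On $B_1$ set $u_r(x)=r^{-m}u(rx)$ and, for a.e.\
$r$, $z_r(x)=|x|^mu_r(x/|x|)$. The hypotheses are those of
\cite[Section 2]{ESV}.

\begin{ass}\label{ass}
We are given $\cE:H^1(B_1)\to[-1,1]$ and constants $\Lambda_\pm\geq0$,
$\alpha,c_E,\eps\in(0,1]$, $\gamma\in[0,1)$, with
$\Lambda_\pm r^{\pm\alpha}\leq1$ on $(r_1,r_3)$. The functions
\[
E(r)=\cE(u_r),\qquad F(r)=\cE(z_r),\qquad
\lambda(r)=\Lambda_+r^\alpha+\Lambda_-r^{-\alpha}
\]
have the following properties on $(r_1,r_3)$.
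\begin{enumerate}
\item Almost-monotonicity: $E$ is locally of bounded variation, and
\begin{equation}\label{eqn:mono}
rE'\geq c_E(F-E)+c_E\|r\del_ru_r\|^2-\lambda\quad\text{a.e.}
\end{equation}
\item Symmetric (log-)epiperimetric inequality, with errors:
\begin{equation}\label{eqn:epi}
E\leq F-\eps|F|^{1+\gamma}+\lambda\quad\text{a.e.}
\end{equation}
\end{enumerate}
\end{ass}

Almost-monotonicity is understood to include that the singular part of the
derivative of $E$ is nonnegative, that is, $E(r)-E(s)\geq\int_s^rE'$ for
$s<r$. This is automatic if $E$ is absolutely continuous. It is implicit in
\cite{ESV}, and it is necessary for the theorem (Remark \ref{rem:bv}).

\begin{theorem}[Decay-growth, {\cite[Theorem 2.2]{ESV}}]\label{thm:main}
Let Assumptions \ref{ass} hold, and set
\begin{gather*}
G(r)=E(r)+3\alpha^{-1}\Lambda_+r^\alpha-3\alpha^{-1}\Lambda_-r^{-\alpha},\\
\delta=\frac{c_E\,\eps\,\alpha^2}{33},\qquad
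c=\frac{1}{(1-\gamma)\sqrt{c_E\delta}}.
\end{gather*}
\begin{enumerate}
\item The function $G$ is nondecreasing, and
$G'\geq(\delta/r)|G|^{1+\gamma}$ a.e.\ in $(r_1,r_3)$.

\item For all $r_1\leq s<r\leq r_3$, and in particular for $s=r_1$, $r=r_3$,
\begin{equation}\label{eqn:dini}
\int_s^r\|t\del_tu_t\|\,\frac{dt}{t}\leq
c\left([G(s)_-]^{\frac{1-\gamma}2}+[G(r)_+]^{\frac{1-\gamma}2}\right),
\end{equation}
where $y_\pm=\max\{\pm y,0\}$.

\item Let $r_1\leq s<r\leq r_3$. If $G\geq0$ on $[s,r]$, then
\begin{equation}\label{eqn:grow}
\begin{aligned}
\int_s^r\|\del_tu_t\|\,dt&\leq c\,G(r)^{\frac{1-\gamma}2}\\
&\leq\begin{cases}
c\left(G(r_3)^{-\gamma}+\delta\gamma\log(r_3/r)\right)^{\frac{\gamma-1}{2\gamma}}
&\gamma>0,\\
c\,G(r_3)^{\frac12}(r/r_3)^{\frac\delta2}&\gamma=0.
\end{cases}
\end{aligned}
\end{equation}
If $G\leq0$ on $[s,r]$, then
\begin{equation}\label{eqn:decay}
\begin{aligned}
\int_s^r\|\del_tu_t\|\,dt&\leq c\,|G(s)|^{\frac{1-\gamma}2}\\
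&\leq\begin{cases}
c\left(|G(r_1)|^{-\gamma}+\delta\gamma\log(s/r_1)\right)^{\frac{\gamma-1}{2\gamma}}
&\gamma>0,\\
c\,|G(r_1)|^{\frac12}(r_1/s)^{\frac\delta2}&\gamma=0.
\end{cases}
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

In particular, if $r_2$ is a threshold radius, with $G\leq 0$ on $[r_1,r_2]$
and $G\geq0$ on $[r_2,r_3]$, then \eqref{eqn:decay} holds below $r_2$ and
\eqref{eqn:grow} holds above it. Note that $|G|\leq1+3/\alpha\leq4/\alpha$. The
values $G(r_1)$, $G(r_3)$ are one-sided limits (any values which keep $G$
monotone would do), and we read $0^{-\gamma}=\infty$. The last bound in
\eqref{eqn:grow} is meant for $r_3<\infty$, and the last bound in
\eqref{eqn:decay} for $r_1>0$. In the remaining cases the middle terms vanish,
by Corollary \ref{cor:unique}.

\begin{remark}\label{rem:bv}
Since $G-E$ is smooth, conclusion (1) itself forces
$E(r)-E(s)\geq\int_s^rE'$. So our reading of almost-monotonicity excludes no
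case in which the conclusions hold. The a.e.\ inequalities alone would not
suffice. Take $n\geq2$, $m=c_E=1$, $\Lambda_\pm=0$ and
$u=|\del B_1|^{-1/2}|x|\log|x|$ in $B_1$. The $u_r$ are distinct and not
homogeneous, so we may put $\cE(u_r)=2\log r-\lfloor2\log r\rfloor-1$, and
$\cE=0$ on all other functions. Then $F=0$, $-1\leq E<0$, $rE'=2$ a.e., and
$\|r\del_ru_r\|=1$. Hence \eqref{eqn:mono} and \eqref{eqn:epi} hold a.e.\ in
$(0,1)$, but the length is infinite.
\end{remark}

\begin{remark}
The proof treats $E$, $F$ and $\|r\del_ru_r\|$ only as real functions of $r$.
It therefore also gives the versions for currents in \cite[Section 5]{ESV},
where $E$ and $F$ are density excesses and the norm is taken on the link of a
cone.
\end{remark}

\begin{cor}[Blow-ups and blow-downs, {\cite[Corollary 2.6]{ESV}}]
\label{cor:unique}
Let Assumptions \ref{ass} hold. If $r_1=0$ then $G\geq0$, and if $r_3=\infty$
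then $G\leq0$. Consequently:
\begin{enumerate}
\item If $r_1=0$ and $r_3<\infty$, then $u_r$ has a limit $u_0$ in
$L^2(\del B_1)$ as $r\to0$, and $\|u_r-u_0\|$ is at most the last expression in
\eqref{eqn:grow}.
\item If $r_1>0$ and $r_3=\infty$, then $u_s$ has a limit $u_\infty$ in
$L^2(\del B_1)$ as $s\to\infty$, and $\|u_s-u_\infty\|$ is at most the last
expression in \eqref{eqn:decay}.
\item If $r_1=0$ and $r_3=\infty$, then $\del_ru_r\equiv0$.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:unique} given Theorem \ref{thm:main}]
Suppose $r_1=0$ and $G(r)<0$ for some $r\in(0,r_3)$. Apply \eqref{eqn:decay}
with $s=r/2$ and with $\rho\in(0,s)$ in place of $r_1$. As $G$ is bounded,
letting $\rho\to0$ gives $G(s)=0$, which contradicts $G(s)\leq G(r)<0$. In the
same way \eqref{eqn:grow} shows that $G\leq0$ if $r_3=\infty$. Now (1) and (2)
follow from \eqref{eqn:grow}, \eqref{eqn:decay} and the Cauchy criterion,
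because $\|u_r-u_s\|\leq\int_s^r\|\del_tu_t\|\,dt$. In case (3) we have
$G\equiv0$, and \eqref{eqn:dini} applies.
\end{proof}

The only result we quote is Lebesgue's theorem: a nondecreasing function $f$
on an interval is differentiable a.e., and
\begin{equation}\label{eqn:leb}
\int_s^rf'\,dt\leq f(r)-f(s)\qquad\text{for } s<r.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Put $P=F-E+2\lambda$, so that \eqref{eqn:epi} reads
\[
P\geq\eps|F|^{1+\gamma}+\lambda.
\]
In particular $0\leq\lambda\leq P$, and hence
\begin{equation}\label{eqn:close}
|G-F|\leq|E-F|+|G-E|\leq|P-2\lambda|+\frac{3\lambda}{\alpha}
\leq\frac{4P}{\alpha}.
\end{equation}
Both $F$ and $G$ lie in $[-4/\alpha,4/\alpha]$, where $y\mapsto|y|^{1+\gamma}$
is $(8/\alpha)$-Lipschitz. Thus
\[
|G|^{1+\gamma}\leq|F|^{1+\gamma}+\frac{32P}{\alpha^2}
\leq\frac{33P}{\eps\alpha^2}=\frac{c_EP}{\delta}.
\]
Since $rG'=rE'+3\lambda$ and $c_E\leq1$, we get from \eqref{eqn:mono} that
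a.e.
\begin{equation}\label{eqn:key}
rG'\ \geq\ c_EP+c_E\|r\del_ru_r\|^2
\ \geq\ \delta|G|^{1+\gamma}+c_E\|r\del_ru_r\|^2 .
\end{equation}
As $G-E$ is smooth, also $G(r)-G(s)\geq\int_s^rG'\geq0$ for $s<r$.

\smallskip
(2) The function $\Phi=\sgn(G)|G|^{(1-\gamma)/2}$ is nondecreasing. At a.e.\
$r$ with $G(r)\neq0$, the chain rule, \eqref{eqn:key} and $a^2+b^2\geq2ab$ give
\[
c\,\Phi'=\frac{G'}{2\sqrt{c_E\delta}\,|G|^{(1+\gamma)/2}}\geq\|\del_ru_r\|.
\]
The set $\{G=0\}$ is an interval, possibly empty or a point. In its interior
$G'=0$, so there $\|\del_ru_r\|=0$ a.e.\ by \eqref{eqn:key}. Hence
$\|\del_ru_r\|\leq c\,\Phi'$ a.e.\ in $(r_1,r_3)$, and \eqref{eqn:leb} yields
\[
\int_s^r\|\del_tu_t\|\,dt\leq c\,(\Phi(r)-\Phi(s)).
\]
This implies \eqref{eqn:dini}.

\smallskip
(3) The first inequalities in \eqref{eqn:grow} and \eqref{eqn:decay} are
special cases of \eqref{eqn:dini}. For the second ones we integrate (1). In
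\eqref{eqn:grow} we may assume $G(r)>0$. On $[r,r_3]$ the nondecreasing
function $-G^{-\gamma}/\gamma$ (or $\log G$, if $\gamma=0$) has derivative at
least $\delta/t$ at a.e.\ $t$. By \eqref{eqn:leb},
\[
G(r)^{-\gamma}\geq G(r_3)^{-\gamma}+\delta\gamma\log(r_3/r),
\quad\text{respectively}\quad G(r)\leq G(r_3)(r/r_3)^\delta .
\]
In \eqref{eqn:decay} we may assume $G(s)<0$. The same reasoning for
$|G|^{-\gamma}/\gamma$ (or $-\log|G|$) on $[r_1,s]$ gives
\[
|G(s)|^{-\gamma}\geq|G(r_1)|^{-\gamma}+\delta\gamma\log(s/r_1),
\quad\text{respectively}\quad |G(s)|\leq|G(r_1)|(r_1/s)^\delta .
\]
Raising these to the power $\frac{\gamma-1}{2\gamma}<0$, respectively
$\frac12$, completes the proof.
\end{proof}

\section{General epiperimetric moduli}\label{sec:moduli}

The length bound used very little about the function $|y|^{1+\gamma}$: it is
locally Lipschitz, it vanishes only at $0$, and its inverse square root is
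locally integrable. So, as in Kurdyka's extension \cite{Ku} of
\L ojasiewicz's argument, other moduli are allowed.

\begin{prop}\label{prop:moduli}
Let $\omega:[-4/\alpha,4/\alpha]\to[0,\infty)$ be $L$-Lipschitz and vanish
exactly at $0$, and suppose $\omega^{-1/2}$ is integrable. Let Assumptions
\ref{ass} hold with \eqref{eqn:epi} replaced by
\begin{equation}\label{eqn:epi-omega}
E\leq F-\omega(F)+\lambda\quad\text{a.e.}
\end{equation}
Then $G$ is nondecreasing, and for $r_1\leq s<r\leq r_3$,
\begin{equation}\label{eqn:dini-omega}
\int_s^r\|\del_tu_t\|\,dt\leq\frac{\sqrt{1+4L/\alpha}}{2c_E}
\int_{G(s)}^{G(r)}\frac{dy}{\sqrt{\omega(y)}}.
\end{equation}
\end{prop}

\begin{proof}
Now $P\geq\omega(F)+\lambda$. So \eqref{eqn:close} still holds, and
$\omega(G)\leq KP$ with $K=1+4L/\alpha$. The first inequality in
\eqref{eqn:key} is unchanged, and gives
\[
rG'\geq c_EK^{-1}\omega(G)+c_E\|r\del_ru_r\|^2 .
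\]
Hence $G$ and $\Phi=\int_0^G\omega^{-1/2}\,dy$ are nondecreasing. As before,
$\Phi'\geq2c_EK^{-1/2}\|\del_ru_r\|$ a.e.\ on $\{G\neq0\}$, and
$\|\del_ru_r\|=0$ a.e.\ on $\{G=0\}$. We conclude by \eqref{eqn:leb}.
\end{proof}

\begin{example}[Sharpness]
In the abstract setting, \eqref{eqn:dini-omega} is optimal up to its constant.
Let $\omega\geq0$ be $\frac12$-Lipschitz on $[0,1]$ and vanish exactly at $0$.
Take $n\geq2$, $m=c_E=1$, $\Lambda_\pm=0$, and define $E,f,F$ on $(0,1]$ by
\begin{gather*}
rE'=3\omega(E),\quad E(1)=\tfrac12,\qquad
rf'=\sqrt{\omega(E)},\quad f(1)=0,\\
F=E+2\omega(E).
\end{gather*}
Then $0<E\leq F\leq2E\leq1$, and $E\to0$ as $r\to0$. Since $0<rf'\leq1$, the
function $u=|\del B_1|^{-1/2}|x|f(|x|)$ lies in $H^1(B_1)$, and all the $u_r$
and $z_r$ are distinct. We may therefore put $\cE(u_r)=E(r)$, $\cE(z_r)=F(r)$,
and $\cE=0$ elsewhere. As $\|r\del_ru_r\|^2=\omega(E)$, equality holds in
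\eqref{eqn:mono}. The Lipschitz bound gives $\omega(F)\leq2\omega(E)=F-E$,
which is \eqref{eqn:epi-omega}. Finally, for $0<s<r\leq 1$,
\[
\|u_r-u_s\|=f(r)-f(s)=\frac13\int_{E(s)}^{E(r)}\frac{dy}{\sqrt{\omega(y)}}.
\]
So $u_r$ has no limit as $r\to0$ if $\int_0^1\omega^{-1/2}=\infty$. The choice
$\omega(y)=|y|^{1+\gamma}/4$ shows that the exponents $\frac{1-\gamma}{2}$ and
$\frac{\gamma-1}{2\gamma}$ in \eqref{eqn:grow} cannot be improved.
\end{example}

\end{document}
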